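# Uniqueness for higher-order geometric flows at and beyond the parabolic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahuaud–Helliwell and Kotschwar proved uniqueness for a family of curvature flows of order $2k+2$ under the parabolicity condition $\alpha>-1/(2(n-1))$. We prove short-time existence and uniqueness at the threshold whenever the conformal transformation law of the flow involves at most one derivative of the conformal factor. This covers the unmodified Bach flow and the flow by the pure obstruction tensor. For a class containing the gradient flows, we prove forward and backward uniqueness on both sides of the threshold. Finally, we show that for every $n\ge3$ and $k\ge1$ uniqueness can fail at the threshold, for smooth solutions on a torus.

## 1. Introduction

Throughout, $M$ is a closed manifold of dimension $n\ge3$, and solutions are smooth up to the ends of their time interval. Fix $k\ge0$ and put $p=k+1$, $m=2p$. We study
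$$
\partial_tg=E(g),\qquad E=2(-1)^{k+1}\big(\Delta^k\mathrm{Rc}+\alpha\,\Delta^kS\,g+\beta\,\Delta^{k-1}\nabla^2S\big)+\Lambda. \tag{1}
$$
Here $S$ is the scalar curvature, and $\Lambda$ is a polynomial in $g$, $g^{-1}$ and the tensors $\nabla^j\mathrm{Rm}$ with $j\le 2k-1$. If $k=0$ we require $\beta=0$. Set
$$\alpha_*=-\frac1{2(n-1)},\qquad \beta_*=-\frac{n-2}{2(n-1)}.$$

### Known results

For $\alpha>\alpha_*$, Bahuaud and Helliwell [BH1, BH2] proved short-time existence and uniqueness, following Streets [St] and Bour [Bo] in order four. For $k=0$ see also [CCDMM]. Kotschwar [K1, Theorem 1] gave an energy proof of uniqueness in the same range. He also proved backward uniqueness for the Ricci flow, the $L^2$ curvature flow and related parabolic equations [K2, K3].

The Bach tensor $B$ and the Fefferman–Graham obstruction tensor $\mathcal O$ have $\alpha=\alpha_*$, and [K1] records that short-time existence is not known for the flow by $\mathcal O$. The well-posedness results I know of modify these flows. They add either a multiple of $\Delta^kS\,g$ ([BH1], and [BGIM] on manifolds of bounded geometry) or a pressure term [CLQ].

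Recently Catino and Mantegazza [CM] proved existence and uniqueness for $\alpha=\alpha_*$ and $k=0$, which is the Schouten flow. I know of no earlier uniqueness theorem for general initial metrics when $\alpha=\alpha_*$ and $k\ge1$, or when $\alpha<\alpha_*$.

### New results

A *natural tensor* is a polynomial in $g$, $g^{-1}$, $\mathrm{Rm}$ and its covariant derivatives. Its *order* is the highest derivative of $g$ it involves. It has *conformal order at most $j$* if, for each $g$, its value for $e^{2\omega}g$ at a point depends on $\omega$ only through the $j$-jet of $\omega$ there. A *gradient* is the $L^2$ gradient of the integral of a natural scalar.

**Theorem A (the threshold).** *Let $k\ge1$, and suppose $E$ in (1) has conformal order at most one; this forces $\alpha=\alpha_*$. Then for every smooth metric $g_0$ there is a solution on some interval $[0,T]$, $T>0$, with $g(0)=g_0$. Two solutions with the same initial metric agree as long as both exist.*

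**Theorem B (uniqueness in both time directions).** *Suppose $E$ in (1) satisfies one of the following.*

* *(a) $\alpha\ne\alpha_*$ and $E=G+K$, where $G$ is a gradient and $K$ is a natural tensor of order at most $k+1$.*
* *(b) $\alpha\ne\alpha_*$ and $k=0$.*
* *(c) $E$ is the gradient of a conformally invariant functional.*

*Then two solutions on $[0,T]$ that agree at one time agree at all times.*

**Theorem C (sharpness).** *For each $n\ge3$ there are a symmetric 2-tensor $\Xi$, polynomial in the undifferentiated curvature, and two distinct locally conformally flat solutions of $\partial_tg=\Xi(g)$ on the $n$-torus with the same initial metric. Consequently:*

* *(i) For $\alpha=\alpha_*$, every $k\ge1$ and every $\beta$, there is a $\Lambda$ for which uniqueness for (1) fails.*
* *(ii) Theorem A is false with conformal order two in place of one.*

By Lemma 1 below, the conclusions of Theorems A and B persist when a Lie derivative $\mathcal L_{X(g)}g$ is added to $E$. This allows any value of $\beta$.

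We normalize $B$ and $\mathcal O$ so that positive multiples of them have the form (1).

**Corollary D.**

1. *The flows $\partial_tg=B$ (for $n\ge3$) and $\partial_tg=\mathcal O$ (for even $n\ge4$) have a unique short-time solution from every smooth metric. The second flow, which for $n=4$ is the gradient flow of the Weyl energy, also has backward uniqueness.*
2. *The Ricci–Bourguignon flow $\partial_tg=-2(\mathrm{Rc}+\alpha Sg)$ has forward and backward uniqueness for every $\alpha\ne\alpha_*$.*
3. *Let $k=1$ and fix $n,\alpha,\beta$. Uniqueness holds for all $M$ and all $\Lambda$ polynomial in the undifferentiated curvature if and only if $\alpha\ne\alpha_*$.*

For $\alpha<\alpha_*$ no existence is asserted, and uniqueness for arbitrary $\Lambda$ remains undecided.

### Methods

Theorem A uses DeTurck's trick [De] to obtain a parabolic system coupled to a scalar transport equation. Such a coupling also appears in [CM]. Our scalar is the conformal factor rather than the scalar curvature, and a pseudodifferential change of unknown prevents a loss of derivatives.

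Theorem B combines a version of Ebin's slice [Eb] with a Carleman estimate in the style of Calderón [Ca]. Controlling the degenerate components by an ordinary differential inequality follows Kotschwar [K2, K4].

The example in Theorem C starts from Tychonoff's idea [Ty] of solving a heat equation sideways from Gevrey data.

## 2. Preliminaries

**Lemma 1.** *Let $X$ be a natural vector field and $E'=E-\mathcal L_{X(g)}g$. The solutions of the flows of $E$ and $E'$ with a given value at time $t_0$ are in bijection.*

*Proof.* Given a solution $g$ for $E$, solve $\partial_t\phi=-X(g)\circ\phi$ with $\phi_{t_0}=\mathrm{id}$. Then $\hat g=\phi^*g$ is a solution for $E'$. By naturality, $\psi=\phi^{-1}$ satisfies $\partial_t\psi=X(\hat g)\circ\psi$. So the same construction with $-X$ is the inverse map. ∎

**The symbol.** Principal symbols are computed with $\nabla\mapsto i\xi$. For $|\xi|=1$ put $\gamma=g-\xi\otimes\xi$. Symmetric 2-tensors split orthogonally as $\mathcal T\oplus\mathbb R\gamma\oplus\mathcal G$, where
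$$\mathcal T=\{h:\operatorname{tr}h=0,\ h(\xi)=0\},\qquad \mathcal G=\{\xi\otimes\eta+\eta\otimes\xi\}.$$
The linearizations of $\mathrm{Rc}$ and $S$ have symbols
$$\tfrac12\big(h+(\operatorname{tr}h)\,\xi\otimes\xi-\xi\otimes h(\xi)-h(\xi)\otimes\xi\big)\qquad\text{and}\qquad \operatorname{tr}h-h(\xi,\xi).$$
Put $\kappa=1+2(n-1)\alpha$. The symbol $\sigma$ of the linearization of $E$ therefore satisfies
$$
\sigma|_{\mathcal T}=-1,\qquad \sigma|_{\mathcal G}=0,\qquad \sigma\gamma=-\kappa\gamma-(n-1)(1+2\alpha+2\beta)\,\xi\otimes\xi. \tag{2}
$$
If $E$ has conformal order at most one, then $\sigma g=0$. In that case $(\alpha,\beta)=(\alpha_*,\beta_*)$, and $-\sigma$ is the orthogonal projection $\pi_{\mathcal T}$ onto $\mathcal T$.

**Standard tools.** We write $\|w\|_s=\|(1-\Delta)^{s/2}w\|_{L^2}$ for a fixed background metric. We use the classical pseudodifferential calculus, in which each operator bound depends on finitely many symbol seminorms, and the inequalities of Gårding and Gagliardo–Nirenberg [Ta]. We also use the following fact ([Hu, Theorem 1.1]; see also [Ba, Chapter 3]).

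**(P)** Consider a smooth system $\partial_tU=F(t,x,U,\dots,\nabla^mU)$ on a vector bundle over $M$. If its linearization at a smooth initial datum has negative definite principal symbol, then it has a unique smooth short-time solution.

## 3. Proof of Theorem A

### 3.1 A linear estimate

Let $m=2p\ge4$. Let $\mathcal V$ be a real vector bundle with a metric and a compatible connection, and write $U=(v,u)$ for sections of $\mathcal V\oplus\mathbb R$. Consider a time-dependent differential operator with smooth real coefficients,
$$LU=(L_{11}v+L_{12}u,\ L_{21}v+L_{22}u).$$
Assume that $L_{11},L_{21}$ have order $m$, that $L_{12},L_{22}$ have order one, and that $\langle\sigma(L_{11})v,v\rangle\le-\theta|\xi|^m|v|^2$ with $\theta>0$.

The symbol $-\sigma(L_{21})\sigma(L_{11})^{-1}$ is real, even in $\xi$, and homogeneous of degree zero. A fixed linear quantization gives a real operator $Q(t)$ of order zero with this principal symbol. Define
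$$\mathcal E(U)=\|u+Qv\|_0^2+\|v\|_{p-1}^2.$$
This is comparable to $\|u\|_0^2+\|v\|_{p-1}^2$.

**Lemma 2.** *Let $0\le\epsilon\le1$ and suppose*
$$\partial_tU=LU+f+\epsilon\big(0,\ e-(1-\Delta)^pu\big). \tag{3}$$
*Then for every $\eta>0$,*
$$\frac{d}{dt}\mathcal E+\frac\theta2\|v\|_{m-1}^2+\epsilon\|u\|_p^2\le C_\eta\mathcal E+\eta\|f\|_0^2+3\epsilon\|e\|_{-p}^2 .$$
*Apart from $\eta$ and $\theta$, the constants (including the comparability constants) depend only on spatial $C^{N_0}$ bounds for the coefficients of $L$ and their first time derivatives, where $N_0=N_0(n,m)$.*

*Proof.* Put $w=u+Qv$, $f=(f_1,f_2)$ and $\Gamma=L_{22}+QL_{12}$. Then
$$\partial_tw=\Gamma w+(L_{21}+QL_{11}+\dot Q-\Gamma Q)v+f_2+Qf_1+\epsilon\big(e-(1-\Delta)^pu\big).$$
By the choice of $Q$, the operator acting on $v$ has order $m-1$. The operator $\Gamma$ is scalar and of order one, with purely imaginary principal symbol. Hence $\Gamma+\Gamma^*$ is bounded on $L^2$. Young's inequality gives
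$$2\big(e-(1-\Delta)^pu,\ u+Qv\big)\le-\|u\|_p^2+3\|e\|_{-p}^2+3\|Qv\|_p^2 .$$
Therefore
$$\frac d{dt}\|w\|_0^2\le C\|w\|_0\big(\|w\|_0+\|v\|_{m-1}+\|f\|_0\big)-\epsilon\|u\|_p^2+3\epsilon\|e\|_{-p}^2+C\|v\|_p^2 .$$

Next pair the equation for $v$ with $2(1-\Delta)^{p-1}v$. Gårding's inequality, and one integration by parts in the term $L_{12}u$, give
$$\frac d{dt}\|v\|_{p-1}^2\le-\theta\|v\|_{m-1}^2+C\|v\|_0^2+C\|v\|_{m-1}\|u\|_0+2\|v\|_{m-2}\|f\|_0 .$$
Add the two estimates and apply Young's inequality. Since $p\le m-2$, the remaining terms are absorbed using $\|v\|_{m-2}^2\le\delta\|v\|_{m-1}^2+C_\delta\|v\|_0^2$. ∎

### 3.2 Parabolic systems coupled to a transport equation

**Proposition 3.** *Consider*
$$\partial_tU=\mathcal F(U):=a(x,U)\nabla^mv+b(x,v,\dots,\nabla^{m-1}v,u,\nabla u),\qquad U(0)=0, \tag{4}$$
*with real coefficients that are smooth near the zero jet. Suppose that the $\mathcal V$-component of $a(x,0)\nabla^m$ has negative definite principal symbol. Then (4) has a smooth short-time solution, and any two solutions agree near $t=0$.*

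*Proof.* For small $t$, the difference of two solutions satisfies (3) with $\epsilon=0$, $f=0$ and an operator $L$ as in §3.1. Lemma 2 and Gronwall's inequality give uniqueness.

For existence, let $0<\epsilon\le1$ and solve
$$\partial_tU=\mathcal F(U)-\epsilon\big(0,(1-\Delta)^pu\big),\qquad U(0)=0. \tag{5}$$
For $|U|\le\delta$, with $\delta$ small and independent of $\epsilon$, the principal symbol is block triangular with negative definite diagonal blocks. It is thus negative definite for the bundle metric $|v|^2+\tau u^2$ when $\tau=\tau(\epsilon)$ is small. So (P) applies.

Put $N=N_0+2m$. Let $[0,T_\epsilon)$, $T_\epsilon\le1$, be the maximal interval on which the solution exists and $\|U\|_{C^N}<\delta$. On this interval Lemma 2 applies to the linearization $L=D\mathcal F_U$. Its constants are independent of $\epsilon$, because (5) bounds the time derivatives of the coefficients.

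Choose finitely many vector fields spanning $TM$, and let $Z^I$ denote a string of $|I|$ covariant derivatives along them. Fix $l\ge2$. For $|I|\le l$, the section $Z^IU$ solves (3) with
$$f_I=Z^I\mathcal F(U)-LZ^IU,\qquad e_I=[(1-\Delta)^p,Z^I]u .$$
Clearly $\|e_I\|_{-p}\le C_l\|u\|_{l+p-1}$. We claim that
$$\|f_I\|_0\le C_l\big(1+\|v\|_{l+m-1}+\|u\|_l\big). \tag{6}$$

Write $\mathcal F(U)=\Phi(x,\mathbf w)$, where $\mathbf w=\mathcal JU=(v,\dots,\nabla^mv,u,\nabla u)$. By the chain rule, $f_I$ is the sum of $\Phi_{\mathbf w}[Z^I,\mathcal J]U$, which obeys (6), and terms
$$\Psi(x,\mathbf w)\,Z^{I_1}\mathbf w\cdots Z^{I_r}\mathbf w,\qquad r\ge0,\quad 1\le|I_j|\le l-1,\quad \textstyle\sum_j|I_j|\le l .$$
Each such term has $L^2$ norm at most $C_l(1+\|\mathbf w\|_{l-1})$. For $r\le1$ this is immediate. For $r\ge2$, at most $l-2$ derivatives fall on the factors $\nabla\mathbf w$, and $\mathbf w$ is bounded in $C^1$, so the Gagliardo–Nirenberg product inequality applies. This proves (6).

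Let $\mathcal E_l=\sum_{|I|\le l}\mathcal E(Z^IU)$, which is comparable to $\|u\|_l^2+\|v\|_{l+p-1}^2$. Summing Lemma 2 over $I$ gives
$$\dot{\mathcal E}_l+c_l\big(\|v\|_{l+m-1}^2+\epsilon\|u\|_{l+p}^2\big)\le C_{l,\eta}(1+\mathcal E_l)+C_l\eta\|v\|_{l+m-1}^2+C_l\epsilon\|u\|_{l+p-1}^2 .$$
Choose $\eta$ small and interpolate the last term. We obtain $\dot{\mathcal E}_l\le C_l(1+\mathcal E_l)$. Hence $\mathcal E_l\le e^{C_lt}-1$ on $[0,T_\epsilon)$ for every $l$, uniformly in $\epsilon$.

Taking one $l>N+n/2$, we find $T\in(0,1)$, independent of $\epsilon$, such that $\|U\|_{C^N}\le\delta/2$ for $t<\min(T,T_\epsilon)$. If $T_\epsilon\le T$, the solution would extend smoothly to $T_\epsilon$, and beyond it by (P), contradicting maximality. So the solutions of (5) exist on $[0,T]$, with all derivatives bounded uniformly in $\epsilon$. A subsequence converges to a solution of (4). ∎

### 3.3 The gauge

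Use $g_0$ as the background metric. Write metrics near $g_0$ as
$$g=(1+u)(g_0+v),\qquad \operatorname{tr}_{g_0}v=0,$$
and define $W(g)=\big((-\Delta_{g_0})^k\operatorname{div}_{g_0}v\big)^\sharp$. Consider
$$\partial_tg=\hat E:=E(g)+\mathcal L_{W(g)}g,\qquad g(0)=g_0. \tag{7}$$
In the new variables this reads
$$\partial_tu=\tfrac1n\operatorname{tr}_{g_0}\hat E,\qquad \partial_tv=(1+u)^{-1}\Big(\hat E-\tfrac1n(\operatorname{tr}_{g_0}\hat E)(g_0+v)\Big).$$

Apply the conformal order hypothesis to the metric $g_0+v$. It shows that $E(g)$ depends only on the $m$-jet of $v$ and the 1-jet of $u$. The same is true of $\mathcal L_Wg$. Thus (7) has the form (4). At $U=0$ and $|\xi|=1$, formula (2) shows that the quadratic form of the symbol of the $v$-equation is
$$-|\pi_{\mathcal T}v|^2-2|v(\xi)|^2 .$$
This is negative for trace-free $v\neq0$, so Proposition 3 applies.

*Existence.* Let $\hat g$ solve (7), and solve $\partial_t\psi=-W(\hat g)\circ\psi$ with $\psi_0=\mathrm{id}$. Then $\psi^*\hat g$ solves (1).

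*Uniqueness.* Let $g(t)$ solve (1) with $g(0)=g_0$, and consider
$$\partial_t\psi=-W(\psi_*g)\circ\psi,\qquad\psi_0=\mathrm{id}. \tag{8}$$
Writing $\psi=\exp_{g_0}Y$ makes (8) a smooth system of order $m$ for the vector field $Y$. Its linearization at $t=0$, $Y=0$ is $(-\Delta)^k\operatorname{div}(\mathcal L_Yg_0)^\circ$, where $\circ$ denotes the trace-free part. The symbol
$$Y\mapsto-|\xi|^{2k}\big(|\xi|^2Y+(1-\tfrac2n)\langle\xi,Y\rangle\xi\big)$$
is negative definite. By (P), (8) has a short-time solution by diffeomorphisms, and $\psi_*g$ solves (7).

Apply this to two solutions $g_1,g_2$. Proposition 3 gives $(\psi_1)_*g_1=(\psi_2)_*g_2$ for small $t$. Then $\psi_1$ and $\psi_2$ solve the same ordinary differential equation, so $g_1=g_2$ for small $t$. Restarting at the last time up to which they agree completes the proof. ∎

## 4. Proof of Theorem B

### 4.1 A uniqueness lemma with no sign condition

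**Lemma 4.** *Let $A(t)$ be a smooth family of classical pseudodifferential operators of order $2p$ on a tensor bundle, formally self-adjoint for the $L^2$ products of a smooth family of metrics. Let $D(t)$ be a smooth family of differential operators of order $p$. Suppose that, for $\xi\ne0$, the principal symbols of $A(0)$ and $D(0)$ have no common kernel. If $h$ is smooth, $h(0)=0$, and*
$$\|\partial_th-Ah\|_0+\|\partial_t(Dh)\|_0\le C\|h\|_p, \tag{9}$$
*then $h(t)=0$ for small $t\ge0$.*

*Proof.* After conjugating by a smooth family of bundle automorphisms, we may assume that the $L^2$ product is independent of $t$. For small $t$, the operator $A(1-\Delta)^{-p}A+D^*D$ has positive definite principal symbol. Since $(1-\Delta)^{-p}A$ has order zero, Gårding's inequality gives
$$\|w\|_p^2\le C\big(\|Aw\|_0\|w\|_0+\|Dw\|_0^2+\|w\|_0^2\big). \tag{10}$$

Let $\delta>0$ be small, and write $[\,\cdot\,]_s$ for the norm of $L^2([0,\delta];H^s)$. Choose a cutoff $\chi(t)$ equal to $1$ on $[0,\delta/2]$ and vanishing near $\delta$. For $\tau\ge1$ put
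$$\varphi=\tfrac\tau2(t-2\delta)^2,\qquad w=e^\varphi\chi h,\qquad \mathcal N=[w]_p+c_\delta e^{\varphi(\delta/2)},$$
where $c_\delta=\sup|\chi'|\,\sup_t\|h\|_p$. Note that $\tau\delta\le-\varphi'\le2\tau\delta$. By (9),
$$[\partial_tw-(A+\varphi')w]_0+[\partial_t(Dw)-\varphi'Dw]_0\le C\mathcal N. \tag{11}$$
Here and below $C$ is independent of $\delta$ and $\tau$.

Since $w$ vanishes at both ends of the interval and $A$ is self-adjoint,
$$[\partial_tw-(A+\varphi')w]_0^2=[\partial_tw]_0^2+[(A+\varphi')w]_0^2+\int_0^\delta\big((\dot A+\tau)w,w\big)\,dt .$$
As $|(\dot Aw,w)|\le C\|w\|_p^2$, it follows that
$$[w]_0\le C\tau^{-1/2}\mathcal N,\qquad [Aw]_0\le C(1+\delta\tau^{1/2})\mathcal N.$$
Pairing the second expression in (11) with $Dw$ gives $\tau\delta[Dw]_0\le C\mathcal N$. Substituting these bounds in (10),
$$[w]_p^2\le C\big(\delta+\tau^{-1/2}+(\tau\delta)^{-2}\big)\mathcal N^2 .$$

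Fix $\delta$ with $C\delta\le1/8$. For large $\tau$ we get $[w]_p\le\mathcal N/2$, that is, $[w]_p\le c_\delta e^{\varphi(\delta/2)}$. Letting $\tau\to\infty$ shows that $h=0$ on $[0,\delta/2]$. ∎

### 4.2 Application to the flows

Let $g_1,g_2$ be solutions that agree at some time, which we call $0$, and let $\bar g$ be their common value. It suffices to prove that they agree for small $|t|$. We treat $t\ge0$. The argument applies equally to $-E$, and hence to $t\le0$.

We compare $g_2$ with a smooth family $g$ satisfying $g(0)=\bar g$, and put $h=g-g_2$. The notation $O_j(h)$ means a linear differential operator of order at most $j$ applied to $h$. Its coefficients are smooth in space and time and may depend on the solutions.

If $G$ is the gradient of a functional $\mathcal S$, define $A(t)$ by
$$(Ah',h'')_{L^2(g)}=\int_0^1d^2\mathcal S_{g_2+sh}(h',h'')\,ds .$$
This differential operator is self-adjoint, and $(Ah,\cdot)_{L^2(g)}=d\mathcal S_g-d\mathcal S_{g_2}$. Also, $G$ is divergence-free by diffeomorphism invariance. Hence
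$$G(g)-G(g_2)=Ah+O_0(h),\qquad \operatorname{div}_g\big(G(g)-G(g_2)\big)=(\operatorname{div}_{g_2}-\operatorname{div}_g)G(g_2)=O_1(h). \tag{12}$$
In cases (a) and (c), $A(0)$ has the symbol (2).

**Case (c).** Take $g=g_1$. Here $E=G$ is also trace-free, so
$$\partial_th=Ah+O_0(h),\qquad\partial_t(\operatorname{div}_gh)=O_1(h),\qquad \partial_t(\operatorname{tr}_gh)=O_0(h).$$
Thus (9) holds with $Dh=(\bar\nabla^{p-1}\operatorname{div}_gh,\ \bar\nabla^p\operatorname{tr}_gh)$. The kernel of $\sigma(D)$ is $\mathcal T$, on which $\sigma=-1$. Lemma 4 gives $h=0$.

**A slice for cases (a) and (b).** Identify vectors and covectors using $\bar g$, and let $\Pi$ be the $L^2$ projection onto the Killing fields of $\bar g$. The operator
$$Y\mapsto\operatorname{div}_{\bar g}\mathcal L_Y\bar g-\Pi Y$$
is elliptic, self-adjoint and negative definite, hence invertible. The implicit function theorem in Hölder spaces and elliptic regularity give a smooth $Y(t)$ for small $t$, with $Y(0)=0$, such that
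$$g=(\exp_{\bar g}Y)^*g_1\quad\text{satisfies}\quad\operatorname{div}_gh=\Pi Y. \tag{13}$$

Write $\mathcal KV=\mathcal L_Vg$. Then
$$\partial_th=E(g)-E(g_2)+\mathcal KV,\qquad\partial_tY=JV, \tag{14}$$
for a vector field $V$ and a smooth bundle automorphism $J(t)$ with $J(0)=\mathrm{id}$. Differentiating (13) in time gives
$$\mathcal MV=-\operatorname{div}_g\big(E(g)-E(g_2)\big)+O_1(h),\qquad \mathcal M:=\operatorname{div}_g\mathcal K-\Pi J. \tag{15}$$
For small $t$, the elliptic operator $\mathcal M$ is invertible, and its inverse is a smooth family of operators of order $-2$.

Take $Dh=\bar\nabla^{p-1}\operatorname{div}_gh$. Since $\Pi$ is smoothing, (13) gives
$$\|\partial_t(Dh)\|_0\le C\|V\|_0. \tag{16}$$
The kernel of $\sigma(D)$ is $\mathcal T\oplus\mathbb R\gamma$.

**Case (a).** By (12) and the assumption on $K$, the right side of (15) is $O_{p+1}(h)$. Hence $\|V\|_1\le C\|h\|_p$. Now (12), (14) and (16) give (9). Since $\kappa\ne0$, the symbol (2) is injective on $\mathcal T\oplus\mathbb R\gamma$, and Lemma 4 applies.

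**Case (b).** Here $p=1$. By quasilinearity, $E(g)-E(g_2)=Lh$ for a second-order operator $L$ whose symbol is (2) at the metric $g$. From (14) and (15),
$$\|V\|_0\le C\|h\|_1,\qquad\|\partial_th-\mathcal Ph\|_0\le C\|h\|_0,\qquad \mathcal P:=(1-\mathcal K\mathcal M^{-1}\operatorname{div}_g)L .$$
The first factor of $\mathcal P$ has as its symbol the orthogonal projection onto $\mathcal T\oplus\mathbb R\gamma$. So $\sigma(\mathcal P)$ acts as $-1$, $-\kappa$, $0$ on $\mathcal T$, $\mathbb R\gamma$, $\mathcal G$, and is symmetric. Thus $A=\frac12(\mathcal P+\mathcal P^*)$ differs from $\mathcal P$ by an operator of order one. Again (9) holds and Lemma 4 applies.

In both cases $h=0$ for small $t$. Then (15) gives $V=0$, so $Y=0$ and $g_1=g_2$. ∎

## 5. Proof of Theorem C

### 5.1 Reduction to a scalar equation

On $S^1\times T^{n-1}$ consider metrics $g=ds^2+e^{2y(s)}g_F$, with $g_F$ flat. They are locally conformally flat. Put $x=y_s$ and $q=y_{ss}$. The Schouten tensor is $P=-q\,ds^2-\frac12x^2g$, so
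$$\operatorname{tr}P=-q-\tfrac n2x^2,\qquad |P^\circ|^2=\tfrac{n-1}nq^2,\qquad\operatorname{tr}\big((P^\circ)^3\big)=-\tfrac{(n-1)(n-2)}{n^2}q^3 .$$
Every element of $q^2\mathbb R[q,x^2]$ is therefore a polynomial in these three invariants. For $f_1,f_2\in q^3\mathbb R[q,x^2]$, it follows that
$$\Xi=2f_1\,ds^2+2f_2\,e^{2y}g_F=2\Big(f_2+\frac{f_1-f_2}n\Big)g-2\,\frac{f_1-f_2}{q}\,P^\circ$$
is the restriction to these metrics of a tensor polynomial in the curvature. We choose
$$f_1=\tilde a(x)\,qz,\qquad f_2=-a(x)\,z,\qquad z=q^3(q^2+x^2-9),$$
with the even polynomials
$$a=(1-x^2)^3(4-x^2)^3,\qquad\tilde a=4-x^2-2a'/x .$$

The metric $g_0$ with $y=3\sin s$ has $z\equiv0$, so it is a stationary solution of $\partial_tg=\Xi(g)$. On the arc $-\pi<s<0$, the function $x\in(-3,3)$ is a coordinate and $q=\sqrt{9-x^2}$.

For $|x|\le2$ and small $|z|$, solve the relation defining $z$ on this branch for $1/q=\rho(x,z)$. The function $\rho$ is real analytic and even in $x$, and $\rho_z<0$. For $2<|x|<3$ we only need $\rho(x,0)=(9-x^2)^{-1/2}$. Consider
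$$\partial_t\big[\rho(x,z)\big]=az_{xx}+bz_x+cz,\qquad b=x(4-x^2),\quad c=a''+\tilde a+(x\tilde a)'. \tag{17}$$
This equation is backward parabolic for $|x|<1$ and forward parabolic for $1<|x|<2$.

**Proposition 5.** *Equation (17) has a smooth solution on some $[0,T]\times(-3,3)$, supported in $|x|\le2$, with $z(0,\cdot)=0$ and $z(t,0)>0$ for $t>0$.*

We first show that this gives a second solution starting from $g_0$. Given $z(t,x)$, put $\rho=\rho(x,z)$ and $q=1/\rho$, define $f_1,f_2$ as above, and let $V=\rho^{-1}\partial_xf_2-xf_1$. Then (17) says exactly that
$$\partial_t\rho+\partial_x(V\rho)=f_1\rho .$$
Define $y(t,x)$ by $\partial_ty=f_2-xV\rho$, with the initial value given by $g_0$. Then
$$\partial_t(y_x-x\rho)=\partial_xf_2-V\rho-xf_1\rho=0,$$
so $y_x=x\rho$. Hence the metric $\hat g=\rho^2dx^2+e^{2y}g_F$ has $y_s=x$ and $y_{ss}=1/\rho$, and it satisfies
$$\partial_t\hat g+\mathcal L_{V\partial_x}\hat g=\Xi(\hat g).$$
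For $|x|\ge2$ we have $V=0$ and $\hat g=g_0$, so both extend smoothly to the torus. Pulling $\hat g$ back by the flow of $V\partial_x$ gives a solution of $\partial_tg=\Xi(g)$ starting at $g_0$. For $t>0$ it is not even isometric to $g_0$, since the curvature invariant $z$ is not identically zero.

### 5.2 Proof of Proposition 5

**Step 1: weights.** On $[0,1)$, the function $a$ is positive and decreasing, $b\ge0$, and $a+b\ge1$. For $\lambda\ge1$ let $\mu_\lambda$ solve
$$a(\mu'+\mu^2)+b\mu=\lambda,\qquad\mu(0)=0 .$$
The function $0$ is a subsolution, while $\lambda$ and $\sqrt{\lambda/a}$ are supersolutions. Thus $0\le\mu_\lambda\le\min(\lambda,\sqrt{\lambda/a})$ on $[0,1)$. Splitting the integral at $1-x=\lambda^{-1/3}$ gives
$$\int_0^1\mu_\lambda\,dx\le C\lambda^{2/3}. \tag{18}$$
If $\lambda''\le\lambda+\lambda'$, then $\mu_\lambda+\mu_{\lambda'}$ is a supersolution for $\lambda''$. Hence $\mu_{\lambda''}\le\mu_\lambda+\mu_{\lambda'}$.

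For $\nu\ge1$ and $j\in\mathbb Z$ put $\lambda_j=\nu(1+|j|)$ and $\phi_j(x)=\exp(-\int_x^1\mu_{\lambda_j})$. Then
$$0<\phi_j\le1,\qquad\phi_j\phi_{j'}\le\phi_{j+j'},\qquad a\phi_j''+b\phi_j'=\lambda_j\phi_j,\qquad\phi_j'(0)=0 .$$
Let $Rf$ be the solution $w$ of $aw''+bw'=f$ with $w(0)=w'(0)=0$. Explicitly,
$$(Rf)'(x)=\int_0^x\frac{f(\xi)}{a(\xi)}\exp\Big(-\int_\xi^x\frac ba\Big)d\xi .$$
So $R$ preserves positivity. Moreover $R\phi_j=(\phi_j-\phi_j(0))/\lambda_j\le\phi_j/\lambda_j$.

**Step 2: solving sideways on $[0,1)$.** Let $\mathcal A$ be the space of real functions $z=\sum_jz_j(x)e^{ijt}$, with $z_j$ continuous on $[0,1)$, for which
$$\|z\|_{\mathcal A}=\sum_je^{\sqrt{|j|}}\sup_{[0,1)}\frac{|z_j|}{\phi_j}<\infty .$$
By Step 1, $\mathcal A$ is a Banach algebra with submultiplicative norm, and $R$ and $R\partial_t$ have norm at most $1/\nu$ on it. Each time derivative of an element of $\mathcal A$ is bounded and continuous.

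By analyticity,
$$\Phi(z):=\rho(x,z)-\rho(x,0)=\sum_{l\ge1}\rho_l(x)z^l,\qquad\sup|\rho_l|\le C^l .$$
So $\Phi$ is Lipschitz on a small ball $\|z\|_{\mathcal A}\le r$, with $r$ and the Lipschitz constant independent of $\nu$. Fix $\nu$ so large that $z\mapsto R(\partial_t\Phi(z)-cz)$ has Lipschitz constant at most $1/2$ on this ball.

Let $\eta(t)$ be $2\pi$-periodic, zero on $[-\pi,0]$, and equal to $\epsilon_0\exp(-1/\sin^3t)$ on $(0,\pi)$. It is of Gevrey class $4/3$, so its Fourier coefficients are $O(e^{-c_0|j|^{3/4}})$ for some $c_0>0$. Since $3/4>2/3$, (18) shows that $\eta\in\mathcal A$. For small $\epsilon_0>0$ we have $\|\eta\|_{\mathcal A}\le r/2$.

The contraction principle now gives a solution of
$$z=\eta+R\big(\partial_t\Phi(z)-cz\big),\qquad\|z\|_{\mathcal A}\le r.$$
The iteration from $0$ is local in $t$, so $z=0$ for $-\pi\le t\le0$. Also $z(t,0)=\eta(t)$ and $z_x(t,0)=0$. The even extension of $z$ solves (17) on $|x|<1$. It is smooth there, as one sees by solving (17) for $z_{xx}$.

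**Step 3: smoothness up to $x=1$.** Suppose that $\partial_t^i\partial_x^jz$ is bounded for each $i$ and each $j\le l$. This holds for $l=0$. Differentiating (17) shows that $w=\partial_t^i\partial_x^{l+1}z$ satisfies
$$|aw_x+(b+la')w|\le C .$$
Near $x=1$ we have $b+la'\ge1$, because $b(1)=3$ and $a'(1)=0$. There $|w|$ decreases in $x$ wherever it exceeds $C$, so $w$ is bounded. By induction all derivatives of $z$ are bounded, and $z$ is smooth up to $x=1$.

**Step 4: continuation across $[1,2]$.** Restrict to $-1\le t\le1$. Applying a linear extension operator in $x$ and a cutoff, extend $z$ to a smooth function $z^0$ that vanishes for $t\le0$ and for $x\ge3/2$.

Put $\omega=-1/\rho_z>0$. Modify $\omega$ for $|z|>r$ so that it is smooth and positive for all $z$, and constant for large $|z|$. For $z=z^0+\zeta$, the modified equation on $1<x<2$ is
$$\zeta_t=\omega(x,z^0+\zeta)\big(|a|\zeta_{xx}-b\zeta_x\big)+F(t,x,\zeta), \tag{19}$$
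where
$$F=-\omega(x,z^0+\zeta)\big(az^0_{xx}+bz^0_x+cz^0+c\zeta\big)-z^0_t .$$
The smooth function $F(t,x,0)$ vanishes for $t\le0$, for $x\le1$ and for $x\ge3/2$. With $d=(x-1)(2-x)$, we therefore have
$$|F|\le C|\zeta|+C_Nd^N\quad\text{for every }N.$$

On $[1+\epsilon,2-\epsilon]$, equation (19) is a uniformly parabolic quasilinear equation with a source of linear growth. With zero boundary values and zero data at $t=-1$, all compatibility conditions hold. So it has a smooth solution $\zeta^\epsilon$ up to $t=1$ [LSU, Chapters V–VI], and this solution vanishes for $t\le0$.

On $[1,2]$, the function $|a|$ is comparable to $d^3$. We have $bd'\ge0$ on $[1,3/2]$ and $0\le b\le Cd$ on $[3/2,2]$. Hence
$$|a|(d^N)''-b(d^N)'\le C_Nd^N .$$
The maximum principle, with barriers $\pm C_N'e^{C_N'(t+1)}d^N$, gives
$$|\zeta^\epsilon|\le C_N''\,d^N\quad\text{for every }N,\text{ uniformly in }\epsilon. \tag{20}$$

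Given $t_0\ge0$ and $x_0\in(1,2)$, put $\ell=d(x_0)^3$ and use the variables $(t-t_0)/\ell$ and $(x-x_0)/\ell$. On the unit backward cylinder, (19) becomes uniformly parabolic. Its coefficients are smooth in the new variables and in $\zeta$, with bounds independent of $(t_0,x_0)$.

The interior Krylov–Safonov and Schauder estimates [Li] now bound every rescaled derivative of $\zeta^\epsilon$ on the half-size cylinder, once $\epsilon$ is small. A subsequence therefore converges to a smooth solution $\zeta$ on $1<x<2$ with the same bounds. Interpolating these bounds with (20) shows that every derivative of $\zeta$, in the original variables, is $O(d^N)$ for every $N$.

So $\zeta$ extends smoothly by zero outside $[1,2]$. Extend $z=z^0+\zeta$ evenly in $x$. For small $t\geq 0$ we have $|z|<r$, so $z$ solves the unmodified equation (17). Finally, $z(t,0)=\eta(t)>0$ for small $t>0$. ∎

### 5.3 Proof of (i) and (ii)

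By the Bianchi identity,
$$(n-2)B=\Delta\mathrm{Rc}+\alpha_*\Delta S\,g+\beta_*\nabla^2S+\mathrm{Rm}*\mathrm{Rm}. \tag{21}$$
Hence, for $k\ge1$,
$$E=2(-1)^{k+1}(n-2)\Delta^{k-1}B+\Xi$$
has the form (1) with $(\alpha,\beta)=(\alpha_*,\beta_*)$. The Bach tensor vanishes on locally conformally flat metrics, so both solutions constructed above solve $\partial_tg=E(g)$.

Lemma 1, with $X$ a multiple of $\nabla\Delta^{k-1}S$, gives every other $\beta$. This proves (i). The Bach tensor has conformal order at most one in every dimension [Gr, §§1–2]. So for $k=1$ the tensor $E$ has conformal order at most two, which proves (ii). ∎

## 6. Proof of Corollary D

(1) Theorem A applies to a positive multiple of $B$, by (21) and [Gr]. A positive multiple of $\mathcal O$ has the form (1) with $k=n/2-1$ [BH2, §2.3]. By [GH], $\mathcal O(e^{2\omega}g)=e^{(2-n)\omega}\mathcal O(g)$, and $\mathcal O$ is a constant multiple of the gradient of the total $Q$-curvature, which is conformally invariant. So Theorems A and B(c) apply.

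(2) This is Theorem B(b).

(3) The gradient of $\int_M\big(-2|\mathrm{Rc}|^2+(\tfrac12-\alpha)S^2\big)d\mu$ is
$$2\big(\Delta\mathrm{Rc}+\alpha\,\Delta S\,g-(\tfrac12+\alpha)\nabla^2S\big)+\mathrm{Rm}*\mathrm{Rm}.$$
Thus $E$ differs from a gradient by a multiple of $\mathcal L_{\nabla S}g$ and a tensor of order two. For $\alpha\ne\alpha_*$, uniqueness follows from Lemma 1 and Theorem B(a). For $\alpha=\alpha_*$, the example of §5.3 with $k=1$ has $\Lambda$ polynomial in the undifferentiated curvature, and uniqueness fails. ∎

## References

- [BGIM] E. Bahuaud, C. Guenther, J. Isenberg, R. Mazzeo, *Wellposedness of nonlinear flows on manifolds of bounded geometry*, arXiv:2210.15886.
- [BH1] E. Bahuaud, D. Helliwell, *Short-time existence for some higher-order geometric flows*, Comm. Partial Differential Equations 36 (2011).
- [BH2] E. Bahuaud, D. Helliwell, *Uniqueness for some higher-order geometric flows*, Bull. Lond. Math. Soc. 47 (2015); arXiv:1407.4406.
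- [Ba] C. Baker, *The mean curvature flow of submanifolds of high codimension*, arXiv:1104.4409.
- [Bo] V. Bour, *Fourth order curvature flows and geometric applications*, arXiv:1012.0342.
- [Ca] A. P. Calderón, *Uniqueness in the Cauchy problem for partial differential equations*, Amer. J. Math. 80 (1958).
- [CCDMM] G. Catino, L. Cremaschi, Z. Djadli, C. Mantegazza, L. Mazzieri, *The Ricci–Bourguignon flow*, Pacific J. Math. 287 (2017).
- [CM] G. Catino, C. Mantegazza, *Short-time existence for the Schouten flow*, arXiv:2609.06503.
- [CLQ] J. Chen, P. Lu, J. Qing, *Conformal Bach flow*, arXiv:2104.08968.
- [De] D. DeTurck, *Deforming metrics in the direction of their Ricci tensors*, J. Differential Geom. 18 (1983).
- [Eb] D. Ebin, *The manifold of Riemannian metrics*, Proc. Sympos. Pure Math. 15 (1970).
- [Gr] C. R. Graham, *Extended obstruction tensors and renormalized volume coefficients*, Adv. Math. 220 (2009); arXiv:0810.4203.
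- [GH] C. R. Graham, K. Hirachi, *The ambient obstruction tensor and Q-curvature*, IRMA Lect. Math. Theor. Phys. 8 (2005), 59–71.
- [Hu] H. Huang, *The Cauchy problem for fully nonlinear parabolic systems on manifolds*, arXiv:1506.05030.
- [K1] B. Kotschwar, *An energy approach to uniqueness for higher-order geometric flows*, arXiv:1501.00213.
- [K2] B. Kotschwar, *Backwards uniqueness of the Ricci flow*, arXiv:0906.4920.
- [K3] B. Kotschwar, *A short proof of backward uniqueness for some geometric evolution equations*, arXiv:1501.00946.
- [K4] B. Kotschwar, *Short-time persistence of bounded curvature under the Ricci flow*, Math. Res. Lett. 24 (2017).
- [LSU] O. Ladyženskaja, V. Solonnikov, N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
- [Li] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
- [St] J. Streets, *The gradient flow of $\int_M|\mathrm{Rm}|^2$*, J. Geom. Anal. 18 (2008).
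- [Ta] M. Taylor, *Partial Differential Equations* II and III, Springer, Chapters 7 and 13.
- [Ty] A. Tychonoff, *Théorèmes d'unicité pour l'équation de la chaleur*, Mat. Sb. 42 (1935).
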